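\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cond}[1]{(\mathrm{A}_{#1})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{IntroA}{Theorem \ref{theorem:main}}
\newtheorem*{IntroB}{Theorem \ref{theorem:qi}}
\newtheorem*{IntroC}{Theorem \ref{theorem:sigma}}
\newtheorem*{IntroD}{Corollary \ref{cor:Finfty}}
\theoremstyle{definition}
\newtheorem{Question}[Lemma]{Question}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

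\title[Finiteness properties of groups of quasi-automorphisms]{Finiteness properties of groups of quasi-automorphisms of the infinite binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $QH$ and $\tilde{Q}H$ be the preimages of a subgroup $H$ of Thompson's group $V$ in the quasi-automorphism groups $QV$ and $\tilde{Q}V$. For every $H$ and every $n$ we give a necessary and sufficient condition for these groups to be of type $\F_n$, or of type $\FP_n$ over a given ring, and we determine their Bieri--Neumann--Strebel--Renz invariants in all dimensions. We show that $QH$ and $\tilde{Q}H$ are quasi-isometric whenever one of them is finitely generated. For an arbitrary group $H$ acting on an infinite set $X$, we determine when the semi-direct product of the finite support symmetric group of $X$ with $H$ is of type $\F_\infty$.
\end{abstract}

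\maketitle

\section{Introduction}

Thompson's groups $F$, $T$, and $V$ are of type $\F_\infty$, by work of Brown and Geoghegan \cite{BG} and of Brown \cite{Bro87}, and much effort has gone into deciding which of their relatives share this property. We refer to \cite{CFP} for the basic theory of the three groups.

The relatives considered here act on the vertex set $\{0,1\}^*$ of the infinite rooted $2$-edge-coloured binary tree. A \emph{quasi-automorphism} is a permutation of the vertices which sends all but finitely many edges to edges of the same colour. These permutations form a group $QV$, investigated by Lehnert \cite{Leh} and by Bleak, Matucci, and Neunh\"offer \cite{BMN}. Adjoining an isolated vertex to the tree gives a group $\tilde{Q}V$. The action on the ends of the tree defines a surjection $\pi$ from each of the two groups onto $V$, whose kernel consists of the permutations of finite support. For $H\le V$ we write $QH$ and $\tilde{Q}H$ for the two preimages of $H$. Thus the groups $QH$ are exactly the subgroups of $QV$ containing every permutation of finite support.

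Lehnert showed that $QF$ is of type $\FP_\infty$. Nucinkis and St.~John-Green \cite{NS} proved that $QF$, $\tilde{Q}T$, and $\tilde{Q}V$ are of type $\F_\infty$, and asked whether $QT$ and $QV$ are finitely presented. Audino, Aydel, and Farley \cite{AAF} then used diagram groups to show that all five groups are of type $\F_\infty$. These results concern three particular subgroups $H$. We treat all subgroups of $V$, in every dimension, and prove a converse.

Let $Z\subset\{0,1\}^{\NN}$ be the set of sequences which are eventually $1$. These correspond to the dyadic rationals in $(0,1]$. We write $H_A$ for the setwise stabiliser of a finite set $A$.

\begin{IntroA}
Let $H\le V$, let $n\in\NN\cup\{\infty\}$, and let $R$ be a non-zero commutative ring. The following are equivalent.
\begin{enumerate}
\item $QH$ is of type $\FP_n$ over $R$.
\item $\tilde{Q}H$ is of type $\FP_n$ over $R$.
\item For every integer $0\le k\le n$, the group $H$ has finitely many orbits of $k$-element subsets $A\subset Z$, and each $H_A$ is of type $\FP_{n-k}$ over $R$.
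\end{enumerate}
Each of $QH$ and $\tilde{Q}H$ is of type $\F_n$ if and only if $H$ is of type $\F_n$ and \textup{(3)} holds with $R=\ZZ$.
\end{IntroA}

For example, $QH$ is finitely presented if and only if $H$ is finitely presented and acts on $Z$ with finitely generated point stabilisers and finitely many orbits of pairs.

Condition (3) is familiar from permutational wreath products, through the work of Cornulier \cite{Cor}, Bartholdi, Cornulier, and Kochloukova \cite{BCK}, Kropholler and Martino \cite{KM}, and Fournier-Facio, Kropholler, Lyman, and Zaremsky \cite{FKLZ}; see also the actions of type $[\mathrm{A}_n]$ in \cite{FWZ}. A symmetric group is not a direct sum of groups attached to single points, and this causes a loss: the complex we construct for $\tilde{Q}H$ involves stabilisers of about $3n/2$ points in dimension $n$. The loss disappears once $n$ further isolated vertices are added to the tree. In Section \ref{section:qi} we show that adding isolated vertices does not alter the coarse geometry of the group. This also takes care of the fact that $QH\to H$ need not split. A special case is the following.

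\begin{IntroB}
Let $H\le V$. If one of $QH$ and $\tilde{Q}H$ is finitely generated then so is the other, and there is a bi-Lipschitz bijection $\tilde{Q}H\to QH$ commuting with the projections to $H$.
\end{IntroB}

Section \ref{section:finiteness} contains the proof of Theorem \ref{theorem:main}. The argument keeps track of a character, so that in Section \ref{section:sigma} we can read off the Bieri--Neumann--Strebel--Renz invariants. Those of $QF$ were found in \cite[\S 6]{NS}, and results of the same shape for wreath products appear in \cite[\S 8]{BCK} and \cite{Men}. Every character of $QH$ has the form $\pi^*\chi=\chi\circ\pi$ for a character $\chi$ of $H$.

\begin{IntroC}
Let $H\le V$, let $\chi$ be a non-zero character of $H$, and let $G$ be $QH$ or $\tilde{Q}H$.
\begin{enumerate}
\item If $G$ is of type $\FP_n$ over $R$, then $[\pi^*\chi]\in\Sigma^n(G,R)$ if and only if, for every finite $A\subset Z$ with $|A|\le n$, the restriction $\chi|_{H_A}$ is non-zero and its class lies in $\Sigma^{n-|A|}(H_A,R)$.
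\item If $G$ is of type $\F_n$, then $[\pi^*\chi]\in\Sigma^n(G)$ if and only if $[\chi]\in\Sigma^n(H)$ and the condition in \textup{(1)} holds with $R=\ZZ$.
\end{enumerate}
\end{IntroC}

Most of Section \ref{section:finiteness} applies to arbitrary actions, and in Section \ref{section:others} we record what it gives in that generality. Here and below, $\Sym(X)$ is the group of permutations of $X$ with finite support.

\begin{IntroD}
Let a group $H$ act on an infinite set $X$. Then $\Sym(X)\rtimes H$ is of type $\F_\infty$ if and only if $H$ is of type $\F_\infty$, there are finitely many orbits of $k$-element subsets for every $k$, and the stabiliser of every finite subset is of type $\FP_\infty$.
\end{IntroD}

For an arbitrary action and finite $n$, we prove that the analogue of (3) is always necessary, and that it is sufficient when $H$ has at least $n$ fixed points. We do not know whether the fixed points can be dispensed with in general (Question \ref{question:general}). The proof of necessity also extends the criterion of \cite{BCK,FKLZ} to wreath products with finite base group (Proposition \ref{prop:wreath}).

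\begin{Remark}[Notation]
Groups act on the left, and actions need not be faithful. The set of $k$-element subsets of $X$ is $\binom{X}{k}$, and $R[Y]$ is the free $R$-module on a set $Y$. Throughout, $R$ is a non-zero commutative ring, and homology has coefficients in $R$. We allow $n=0$, and we put $\infty-k=\infty$. A finiteness property holds for $n=\infty$ when it holds for all finite $n$, so in proofs we take $n$ to be finite.
\end{Remark}

\section{Introducing \texorpdfstring{$QH$ and $\tilde{Q}H$}{QH and tQH}}

\subsection{The groups \texorpdfstring{$Q_cH$}{QcH}}

An element $u\in V$ is given by a tree diagram $(L,L',f)$, where $L$ and $L'$ are finite rooted binary trees and $f$ is a bijection between their sets of leaves. It acts on $\{0,1\}^{\NN}$ by $u(x\eta)=f(x)\eta$, for $x$ a leaf of $L$.

For $c\ge0$ let $\Omega_c=\{0,1\}^*\sqcup\{\zeta_1,\dots,\zeta_c\}$. Let $Q_cV$ be the group of permutations $d$ of $\Omega_c$ for which there is a tree diagram $(L,L',f)$ with
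\begin{equation}\label{eq:diagram}
d(xw)=f(x)w\quad\text{for all leaves $x$ of $L$ and all $w\in\{0,1\}^*$.}
\end{equation}
Sending $d$ to the element with this diagram gives an extension
\[
1\longrightarrow\Sym(\Omega_c)\longrightarrow Q_cV\stackrel{\pi}{\longrightarrow}V\longrightarrow1 .
\]
For $H\le V$ put $Q_cH=\pi^{-1}(H)$, so that $QH=Q_0H$ and $\tilde{Q}H=Q_1H$.

We identify $\Omega_1$ with $Z$ by $w\mapsto w01^\infty$ and $\zeta_1\mapsto1^\infty$. The action of $V$ on $Z$ then satisfies \eqref{eq:diagram}, so it splits the extension for $c=1$; this is the splitting of \cite{BMN} and \cite[\S 2]{NS}. Hence
\begin{equation}\label{eq:split}
Q_{c+1}H\cong\Sym(Z\sqcup P)\rtimes H ,
\end{equation}
where $P$ is a set of $c$ points fixed by $H$.

\subsection{Finiteness properties along a character}

By a \emph{pair} $(G,\chi)$ we mean a group with a homomorphism $\chi:G\to\RR$, possibly zero. We use the same letter for restrictions of $\chi$ and for its pullbacks along projections. Let $G_\chi$ be the monoid $\{g\in G:\chi(g)\ge0\}$. For a finite set $D\subseteq G$, let $E_\chi(D)$ be the simplicial set whose $j$-simplices are the tuples
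\[
(gd_0,\dots,gd_j),\qquad g\in G_\chi,\quad d_0,\dots,d_j\in D .
\]
These filter the contractible simplicial set $EG$ of all tuples in $G$.

A directed system of modules or pointed sets is \emph{essentially trivial} if each term maps trivially to some later term. Essentially trivial systems of modules are closed under taking subsystems, quotients, and extensions. We say that $(G,\chi)$ is \emph{of type $\FP_n$ over $R$} if the trivial module $R$ is of type $\FP_n$ over the monoid ring $RG_\chi$. We say that it is \emph{of type $\F_n$} if the system $\pi_j(E_\chi(D))$ is essentially trivial for all $j<n$. We use the following known facts.

\begin{Prop}\label{prop:known}
Let $(G,\chi)$ be a pair.
\begin{enumerate}
\item \cite{Bro87,BR,BHQ} If $\chi=0$, the two properties are the usual finiteness properties of $G$. If $\chi\ne0$, then $(G,\chi)$ is of type $\FP_n$ over $R$ (respectively $\F_n$) if and only if $G$ is and $[\chi]$ lies in $\Sigma^n(G,R)$ (respectively $\Sigma^n(G)$).
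\item \cite{BR,Ren} Type $\F_1$ is equivalent to type $\FP_1$ over $\ZZ$. For $n\ge2$, type $\F_n$ is equivalent to type $\F_2$ together with type $\FP_n$ over $\ZZ$.
\item \cite{MMV,BHQ} Both properties are unchanged on passing to a subgroup of finite index. If $G\to H$ is a split surjection through which $\chi$ factors, and $(G,\chi)$ is of type $\F_n$, then so is $(H,\chi)$.
\item \cite{Bro84,Mei,MMV} Let $Y$ be a simply connected $2$-dimensional $G$-CW complex with finitely many orbits of cells. Suppose that for every cell $e$ the pair $(G_e,\chi)$ is of type $\F_{2-\dim e}$, and that $\chi|_{G_e}\neq0$ unless $\chi=0$. Then $(G,\chi)$ is of type $\F_2$.
\end{enumerate}
\end{Prop}

The next two lemmas are also standard, and we prove them in the form we need.

\begin{Lemma}\label{lemma:permutation}
Let $Y$ be a $G$-set and $m\ge0$. Then $R[Y]$ is of type $\FP_m$ over $RG_\chi$ if and only if $Y$ has finitely many orbits and, for every $y\in Y$, the pair $(G_y,\chi)$ is of type $\FP_m$ over $R$, with $\chi|_{G_y}\ne0$ unless $\chi=0$.
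\end{Lemma}
\begin{proof}
Finite generation forces finitely many orbits, so we may take $Y=G/K$. If $\chi\ne0$ vanishes on $K$, it defines a function on $G/K$ which is unbounded below, but is bounded below on each set $G_\chi gK$. Then $R[Y]$ is not finitely generated.

In the remaining cases each $gK\cap G_\chi$ is non-empty, and is the nested union of the free right $K_\chi$-sets $g'K_\chi$ with $g'\in gK\cap G_\chi$. So $RG_\chi$ is a flat right $RK_\chi$-module and $RG_\chi\otimes_{RK_\chi}R\cong R[G/K]$. It is faithfully flat because $RK_\chi$ is a direct summand. Thus $RG_\chi\otimes_{RK_\chi}-$ is exact, and both preserves and reflects finite generation. Applying this to successive syzygies, it preserves and reflects type $\FP_m$.
\end{proof}

The second lemma is the algebraic form of Brown's criterion \cite[\S 2]{Bro87}.

\begin{Lemma}\label{lemma:brown}
Let $M$ be a module over a ring $\Lambda$. Let
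\[
C^i=(\cdots\to C^i_1\to C^i_0\to M\to0)
\]
be a directed system of chain complexes, with $M$ in degree $-1$ and with transition maps equal to the identity on $M$. Suppose that $C^i_j$ is of type $\FP_\infty$ for all $j\ge0$ and that $\varinjlim C^i$ is exact. Then $M$ is of type $\FP_n$ if and only if $H_j(C^i)$ is essentially trivial for $-1\le j<n$.
\end{Lemma}
\begin{proof}
Write $N^I$ for the direct product of copies of $N$ indexed by a set $I$. By the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bie}, a module $N$ is of type $\FP_0$ if and only if $\Lambda^I\otimes_\Lambda N\to N^I$ is onto for all $I$. For $n\ge1$, it is of type $\FP_n$ if and only if, for all $I$, this map is bijective and $\Tor_j^\Lambda(\Lambda^I,N)=0$ for $0<j<n$.

It follows that the modules $\varinjlim C^i_j$, $j\ge0$, form a resolution of $M$ which can be used to compute $\Tor^\Lambda_*(\Lambda^I,M)$, and that $\Lambda^I\otimes_\Lambda\varinjlim C^i_j=\varinjlim (C^i_j)^I$ for $j\ge 0$. So $M$ is of type $\FP_n$ if and only if the complex $\varinjlim(C^i)^I$ is exact in degrees $-1\le j<n$ for all $I$. Its homology is $\varinjlim H_j(C^i)^I$, which vanishes for all $I$ exactly when $H_j(C^i)$ is essentially trivial.
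\end{proof}

The $j$-simplices of $E_\chi(D)$ lie in finitely many $G$-orbits. Those in a given orbit form a single free $G_\chi$-set, generated by a tuple $(d_0,\dots,d_j)\in D^{j+1}$ in that orbit with $\chi(d_0)$ minimal. The (unnormalised) chain modules of $E_\chi(D)$ are therefore finitely generated and free over $RG_\chi$, and Lemma \ref{lemma:brown} gives the following.

\begin{Cor}\label{cor:rips}
A pair $(G,\chi)$ is of type $\FP_n$ over $R$ if and only if $\tilde H_j(E_\chi(D))$ is essentially trivial for all $j<n$.
\end{Cor}

Given a pair $(H,\chi)$, we say that an $H$-set $X$ \emph{satisfies $\cond{n}$ for $\chi$ over $R$} if
\[
R\big[\tbinom{X}{k}\big]\ \text{is of type $\FP_{n-k}$ over $RH_\chi$ for every integer $0\le k\le n$.}
\]
By Lemma \ref{lemma:permutation}, for $X=Z$ and $\chi=0$ this is condition (3) of Theorem \ref{theorem:main}.

\section{Quasi-isometries}\label{section:qi}

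In this section we compare $Q_{c+1}H$ with $Q_cH$. The extra vertex can be absorbed into the tree by shifting along a ray. No ray is preserved by $V$, so we let the ray depend on the group element. This produces a cocycle over the Cantor set which takes finitely many values on each group element. The passage from such cocycles to quasi-isometries is well known, see for example \cite{Li}.

For $\xi\in\{0,1\}^{\NN}$, let $\xi_m$ be the prefix of $\xi$ of length $m$, so that $\xi_0$ is the empty word. Define a bijection $s_\xi:\Omega_{c+1}\to\Omega_c$ by
\[
\zeta_{c+1}\longmapsto\xi_0\longmapsto\xi_1\longmapsto\xi_2\longmapsto\cdots
\]
and by $s_\xi(y)=y$ for all other $y$.

\begin{Lemma}\label{lemma:cocycle}
Let $u\in V$.
\begin{enumerate}
\item If $d\in Q_{c+1}V$ and $\pi(d)=u$, then $\{s_{u\xi}\,d\,s_\xi^{-1}:\xi\in\{0,1\}^{\NN}\}$ is a finite subset of $Q_cV$, all of whose elements project to $u$.
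\item If $d\in Q_cV$ and $\pi(d)=u$, then $\{s_{u\xi}^{-1}\,d\,s_\xi:\xi\in\{0,1\}^{\NN}\}$ is a finite subset of $Q_{c+1}V$, all of whose elements project to $u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $(L,L',f)$ as in \eqref{eq:diagram}. Let $x$ be a leaf of $L$ and let $w$ be a non-empty word. We claim that each of the permutations in the statement sends $xw$ to $f(x)w$. This suffices, since the words $xw$ form a cofinite set which does not depend on $\xi$.

The word $xw$ is a prefix of $\xi$ if and only if $f(x)w$ is a prefix of $u\xi$. If neither is a prefix, then $s_\xi$ fixes the first and $s_{u\xi}$ fixes the second, and the claim follows. Suppose both are prefixes. Let $w'$ be $w$ without its last letter, and let $a$ be the letter following $xw$ in $\xi$, which is also the letter following $f(x)w$ in $u\xi$. In cases (1) and (2) respectively, the three factors act by
\begin{gather*}
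xw\longmapsto xw'\longmapsto f(x)w'\longmapsto f(x)w,\\
xw\longmapsto xwa\longmapsto f(x)wa\longmapsto f(x)w. \qedhere
\end{gather*}
\end{proof}

\begin{Theorem}\label{theorem:qi}
Let $H\le V$ and $c\ge0$. There is a bijection $\Theta:Q_{c+1}H\to Q_cH$ with $\pi\circ\Theta=\pi$ such that, for every finite $D\subseteq Q_{c+1}H$, there is a finite $D'\subseteq Q_cH$ with
\[
\Theta(gD)\subseteq\Theta(g)D'\quad\text{for all }g\in Q_{c+1}H,
\]
and such that $\Theta^{-1}$ has the corresponding property. If one of the two groups is finitely generated then so is the other, and $\Theta$ is bi-Lipschitz for the word metrics.
\end{Theorem}
\begin{proof}
Fix $\omega\in\{0,1\}^{\NN}$ and put
\[
\Theta(g)=s_\omega\, g\, s_{\pi(g)^{-1}\omega}^{-1}.
\]
By Lemma \ref{lemma:cocycle}, this is an element of $Q_cH$ projecting to $\pi(g)$, and $\Theta$ has the inverse $g\mapsto s_\omega^{-1}\,g\,s_{\pi(g)^{-1}\omega}$. For $g,d\in Q_{c+1}H$ we have
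\[
\Theta(g)^{-1}\Theta(gd)=s_{\pi(d)\xi}\,d\,s_\xi^{-1},\qquad\text{where }\xi=\pi(gd)^{-1}\omega .
\]
For fixed $d$ the right-hand side takes finitely many values, by Lemma \ref{lemma:cocycle}(1). This gives $D'$, and Lemma \ref{lemma:cocycle}(2) deals with $\Theta^{-1}$ in the same way. Finally $\Theta(1)=1$, so if $D$ is a symmetric generating set then $D'$ generates $Q_cH$ and $\Theta$ is Lipschitz. The same applies to $\Theta^{-1}$.
\end{proof}

\begin{Cor}\label{cor:independent}
Let $H\le V$ and let $\chi:H\to\RR$ be a homomorphism. Whether $(Q_cH,\chi)$ is of type $\F_n$, or of type $\FP_n$ over $R$, is independent of $c\ge0$.
\end{Cor}
\begin{proof}
Since $\Theta$ preserves $\chi$, it carries $E_\chi(D)$ into $E_\chi(D')$, and similarly for $\Theta^{-1}$. So $\Theta$ identifies the two filtrations up to cofinality. Now use the definition of type $\F_n$ and Corollary \ref{cor:rips}.
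\end{proof}

\begin{Remark}
In general $\Theta$ cannot be replaced by an isomorphism. For $H=T$ or $V$, the kernel of $\pi$ is the largest locally finite normal subgroup of $Q_cH$. It has a complement in $\tilde{Q}H$ but not in $QH$ \cite[\S 2]{NS}.
\end{Remark}

\section{Type \texorpdfstring{$\F_n$ and type $\FP_n$}{Fn and type FPn}}\label{section:finiteness}

In this section we prove Theorem \ref{theorem:main}. In the first two subsections $(H,\chi)$ is an arbitrary pair and $X$ is an infinite $H$-set. We show that $\cond{n}$ is sufficient once $n$ fixed points have been added to $X$, and that it is necessary without adding any. For subgroups of $V$, Corollary \ref{cor:independent} then joins the two statements.

\subsection{A sufficient condition}

Let $P$ be a set of $c$ points fixed by $H$, and let $G=\Sym(X\sqcup P)\rtimes H$. We use a poset of cosets of finite subgroups, as in \cite[\S 4]{NS}, and study it through its descending links, as Brown did for Houghton's groups \cite{Bro87}. The benefit of extra fixed points is already visible in presentations of finite alternating groups, where Guralnick, Kantor, Kassabov, and Lubotzky \cite{GKKL} adjoin two points to a $2$-transitive action.

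Let $\mathcal{C}$ be the set of pairs
\[
(A,\sigma\Sym(A\sqcup P)),\qquad A\subset X\text{ finite},\quad\sigma\in\Sym(X\sqcup P),
\]
ordered by inclusion in both coordinates. We call $|A|$ the \emph{height} of such an element. The poset $\mathcal{C}$ is directed, and $G$ acts on it by
\[
\tau h\cdot(A,\sigma\Sym(A\sqcup P))=(hA,\ \tau h\sigma h^{-1}\Sym(hA\sqcup P))
\]
for $\tau\in\Sym(X\sqcup P)$ and $h\in H$. The $G$-orbits of elements of height $k$ correspond to the $H$-orbits in $\binom{X}{k}$. The stabiliser of $(A,\Sym(A\sqcup P))$ is $\Sym(A\sqcup P)\rtimes H_A$, which contains $H_A$ with finite index. Put
\[
\nu_c(k)=\min\Big\{k,\Big\lfloor\frac{2k+c+1}{3}\Big\rfloor\Big\}.
\]

\begin{Lemma}\label{lemma:links}
If $v\in\mathcal{C}$ has height $k$, then the poset $\mathcal{C}_{<v}$ is finite and its realisation is $(\nu_c(k)-2)$-connected.
\end{Lemma}
\begin{proof}
For $k=0$ the poset is empty and there is nothing to prove. Otherwise we may assume $v=(A,\Sym(A\sqcup P))$. An element below $v$ has the form $(A',\sigma\Sym(A'\sqcup P))$ with $A'\subsetneq A$ and $\sigma\in\Sym(A\sqcup P)$, and it amounts to the injection $\sigma|_{A\setminus A'}:A\setminus A'\to A\sqcup P$. Injections from non-empty subsets of a $k$-element set into an $m$-element set are the simplices of the chessboard complex $M_{k,m}$. So $\mathcal{C}_{<v}$ is the opposite of the face poset of $M_{k,k+c}$. By a theorem of Bj\"orner, Lov\'asz, Vre\'cica, and \v{Z}ivaljevi\'c \cite[Theorem 1.1]{BLVZ}, the complex $M_{k,m}$ is $(\nu-2)$-connected for $\nu=\min\{k,m,\lfloor(k+m+1)/3\rfloor\}$.
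\end{proof}

In the realisation of $\mathcal{C}$, stabilisers of arbitrarily large sets occur already at vertices. The lemma lets us move them into higher dimensions.

\begin{Prop}\label{prop:complex}
There is a contractible $G$-CW complex $Y$ whose cells are labelled, $G$-equivariantly, by elements of $\mathcal{C}$, with the following property. If $v$ has height $k$, then the cells labelled $v$ have dimension at least $\nu_c(k)$, and there are finitely many of them in each dimension.
\end{Prop}
\begin{proof}
We attach the cells by induction on the height of their labels. We also require that the cells with label at most $v$ form a contractible subcomplex $Y_{\le v}$, on which a subgroup of finite index in $G_v$ acts trivially.

Suppose this has been done in heights less than $k$, and let $v$ have height $k$. The complex $Y_{<v}=\bigcup_{w<v}Y_{\le w}$ has finitely many cells in each dimension. It is homotopy equivalent to $|\mathcal{C}_{<v}|$. Indeed, $Y_{\le w}$ and $|\mathcal{C}_{\le w}|$ are contractible for all $w<v$, so by induction over skeleta there are maps in both directions carrying each $Y_{\le w}$ into $|\mathcal{C}_{\le w}|$ and vice versa. By the same induction both composites are homotopic to the identity. Hence $Y_{<v}$ is $(\nu_c(k)-2)$-connected.

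The group $G_v$ permutes the finitely many $w<v$, so by the inductive hypothesis it acts on $Y_{<v}$ through a finite quotient $\bar G_v$. For $j=\nu_c(k),\nu_c(k)+1,\dots$ in turn, attach finitely many free $\bar G_v$-orbits of $j$-cells so as to make the complex $(j-1)$-connected. This is clearly possible for $j\le1$. For $j\ge2$ it is possible because $\pi_{j-1}$ of a $(j-2)$-connected complex with finite skeleta is finitely generated. Label the new cells $v$. The result is a contractible complex $Y_{\le v}$ with an action of $\bar G_v$.

Do this for one $v$ in each $G$-orbit of height $k$, and induce the new cells and their attaching maps from $G_v$ to $G$. This completes the inductive step. The final complex $Y$ is the directed union of the $Y_{\le v}$, so it is contractible.
\end{proof}

\begin{Prop}\label{prop:sufficient}
Suppose that $R[\binom{X}{k}]$ is of type $\FP_{n-\nu_c(k)}$ over $RH_\chi$ whenever $\nu_c(k)\le n$. Then $(G,\chi)$ is of type $\FP_n$ over $R$. If moreover $R=\ZZ$ and $(H,\chi)$ is of type $\F_n$, then $(G,\chi)$ is of type $\F_n$.

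When $c\ge n$, the hypothesis is exactly that $X$ satisfies $\cond{n}$ for $\chi$ over $R$.
\end{Prop}
\begin{proof}
Let $j\le n$. A $j$-cell $e$ of $Y$ has a label $v$ of some height $k$ with $\nu_c(k)\le j$. There are finitely many such $k$, so by Lemma \ref{lemma:permutation} there are finitely many orbits of such $v$, and hence of $j$-cells. The stabiliser $G_e$ has finite index in $G_v$, so it is commensurable with a conjugate of some $H_A$ with $|A|=k$. By Lemma \ref{lemma:permutation} and Proposition \ref{prop:known}(3), the pair $(G_e,\chi)$ is of type $\FP_{n-j}$ over $R$, and $\chi|_{G_e}\ne0$ unless $\chi=0$. By Lemma \ref{lemma:permutation} again, the cellular chain complex of $Y$ is a resolution of $R$ whose $j$th term is of type $\FP_{n-j}$ over $RG_\chi$ for all $j\le n$. Therefore $R$ is of type $\FP_n$ over $RG_\chi$ \cite[\S 1]{Bro87}.

For the second assertion, Proposition \ref{prop:known}(2) leaves us to show that $(G,\chi)$ is of type $\F_2$ when $n\ge2$. Since $\nu_c(k)\ge1$ for $k\ge1$, the vertices of $Y$ have labels of height $0$, and their stabilisers are commensurable with conjugates of $H$. For an edge $e$, the pair $(G_e,\chi)$ is of type $\FP_1$ over $\ZZ$, hence of type $\F_1$. So Proposition \ref{prop:known}(4) applies to the $2$-skeleton of $Y$.

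Finally, $\nu_c$ is non-decreasing and $\nu_c(k)=k$ for $k\le c+1$. This gives the last assertion.
\end{proof}

\subsection{A necessary condition}\label{subsection:necessary}

Now let $S=\Sym(X)$ and $G=S\rtimes H$. Throughout this subsection we assume that $(G,\chi)$ is of type $\FP_n$ over $R$. We build a system of spaces to which Lemma \ref{lemma:brown} applies, and then pass to a quotient which remembers only $k$ values of each permutation.

Our indices are the pairs $i=(D,B)$ of non-empty finite sets $D\subseteq H$ and $B\subset X$ such that $\bigcap_{d\in D}dB$ has more than $3n$ elements. They are cofinal among all pairs of finite subsets, so they form a directed set. Write $E^i$ for the simplicial set $E_\chi(D)$ of the pair $(H,\chi)$. For a simplex $t=(h_0,\dots,h_j)$ of $E^i$ put
\[
U_t=h_0B\cap\dots\cap h_jB .
\]
Then $|U_t|>3n$ and $U_{ht}=hU_t$. The set $U_t$ can only grow when $t$ is replaced by a face or when $i$ increases, and it exhausts $X$ in the limit over $i$.

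Let $K^i$ be the simplicial set whose $j$-simplices are the pairs $(t,\sigma\Sym(U_t))$, where $t$ is a $j$-simplex of $E^i$ and $\sigma\in S$. The face maps and the transition maps enlarge the coset in the obvious way. The monoid $G_\chi=S\rtimes H_\chi$ acts by
\[
\tau h\cdot(t,\sigma\Sym(U_t))=(ht,\ \tau h\sigma h^{-1}\Sym(U_{ht})).
\]

\begin{Lemma}\label{lemma:K}
The system $\tilde H_j(K^i)$ is essentially trivial for $j<n$.
\end{Lemma}
\begin{proof}
The $j$-simplices of $E^i$ form a free $H_\chi$-set with finitely many generators $t$. So the $j$th chain module of $K^i$ is the finite direct sum of the modules $RG_\chi\otimes_{R\Sym(U_t)}R$. These are of type $\FP_\infty$, since $\Sym(U_t)$ is finite and $RG_\chi$ is free over its group ring. Any two cosets over a given $t$ are eventually identified, so $\varinjlim K^i=EH$, which is contractible. Now apply Lemma \ref{lemma:brown}.
\end{proof}

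Fix distinct points $a_1,\dots,a_n\in X$, and for $0\le k\le n$ let $S_k=\Sym(X\setminus\{a_1,\dots,a_k\})$. We need Nakaoka's stability theorem \cite{Nak}: the inclusion of symmetric groups $\Sym_m\to\Sym_{m+1}$ induces an isomorphism on $H_q$, with any constant coefficients, when $m>2q$.

\begin{Lemma}\label{lemma:quotient}
For $0\le k\le n$, the system $\tilde H_j(S_k\backslash K^i)$ is essentially trivial for $j<n$.
\end{Lemma}
\begin{proof}
Write $\Gamma=S_k$ and let $j<n$. Let $N^i$ be the kernel of
\[
H_j(E\Gamma\times_\Gamma K^i)\longrightarrow H_j(B\Gamma).
\]
It is a quotient of the $j$th hyperhomology group of $\Gamma$ with coefficients in the augmented chain complex of $K^i$. This hyperhomology is computed by a first quadrant spectral sequence with $E^2_{pq}=H_p(\Gamma,\tilde H_q(K^i))$, natural in $i$. By Lemma \ref{lemma:K}, the system $N^i$ is essentially trivial. It remains to show that the natural map $N^i\to\tilde H_j(\Gamma\backslash K^i)$ is onto.

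The stabiliser in $\Gamma$ of a simplex $e=(t,\sigma\Sym(U_t))$ is
\[
\Gamma_e=\Sym(\sigma U_t\setminus\{a_1,\dots,a_k\}),
\]
the symmetric group of a set with more than $2n$ elements. By Nakaoka's theorem and a direct limit, $H_q(\Gamma,\Gamma_e)=0$ for $q\le n$. Filter both sides of the map
\[
\rho:E\Gamma\times_\Gamma K^i\longrightarrow B\Gamma\times(\Gamma\backslash K^i)
\]
by the skeleta of $K^i$. This gives a spectral sequence converging to the relative homology of $\rho$, with $E^1_{pq}=\bigoplus_eH_q(\Gamma,\Gamma_e)$, where $e$ runs over the orbits of non-degenerate $p$-simplices. The relative homology therefore vanishes in degrees at most $n$, and $\rho$ is onto on $H_j$.

Given $z\in\tilde H_j(\Gamma\backslash K^i)$, choose a preimage under $\rho$ of the class $[\mathrm{pt}]\times z$. This preimage lies in $N^i$ and maps to $z$.
\end{proof}

For a finite set $A\subset X$, let $E^i_A$ be the simplicial subset of $E^i$ consisting of those $t$ with $A\subseteq U_t$. For $k\ge1$ consider the direct sum of relative chain complexes
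\[
W^i_k=\bigoplus_{A\in\binom{X}{k}}C_*\Big(E^i,\ \bigcup_{x\in A}E^i_{\{x\}}\Big).
\]

\begin{Lemma}\label{lemma:W}
For $1\le k\le n$, the system $H_j(W^i_k)$ is essentially trivial for $j<n$.
\end{Lemma}
\begin{proof}
Let $\Phi$ be a functor from the poset of finite sets $U\subset X$ with $|U|>3n$ to $R$-modules. It gives a directed system of chain complexes $C^i(\Phi)$, whose $j$th term is $\bigoplus_t\Phi(U_t)$, summed over the $j$-simplices of $E^i$.

We have $W^i_k=C^i(\Psi_k)$, where $\Psi_k(U)$ is free on the $k$-element subsets of $X\setminus U$. For $U\subseteq U'$, the map $\Psi_k(U)\to\Psi_k(U')$ kills the subsets meeting $U'$ and keeps the others.

The map $S_k\sigma\mapsto(\sigma^{-1}a_1,\dots,\sigma^{-1}a_k)$ identifies $S_k\backslash S$ with the set of $k$-tuples of distinct points of $X$. So the chain complex of $S_k\backslash K^i$ is $C^i(\Phi_k)$, where $\Phi_k(U)$ is free on the $\Sym(U)$-orbits of such tuples. Let $X/U$ be the set obtained by collapsing $U$ to a point $*$. As $|U|\ge k$, the orbits correspond to the $k$-tuples in $X/U$ in which no entry other than $*$ is repeated. Thus $\Phi_k(U)$ is a submodule of $R[X/U]^{\otimes k}$, naturally in $U$.

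Choose a total order on $X$ and define $\Psi_k(U)\to\Phi_k(U)$ by
\[
\{x_1<\dots<x_k\}\longmapsto(x_1-*)\otimes\dots\otimes(x_k-*).
\]
This is natural in $U$, because $x-*$ becomes zero as soon as $x\in U$. It has a natural left inverse, which sends an increasing tuple not involving $*$ to its set of entries and all other tuples to zero. Hence $W^i_k$ is a direct summand of the chain complex of $S_k\backslash K^i$, naturally in $i$. Since $k\ge1$, it lies in the kernel of the augmentation. So $H_j(W^i_k)$ is a subsystem of $\tilde H_j(S_k\backslash K^i)$, and Lemma \ref{lemma:quotient} applies.
\end{proof}

\begin{Prop}\label{prop:necessary}
If $(\Sym(X)\rtimes H,\chi)$ is of type $\FP_n$ over $R$, then $X$ satisfies $\cond{n}$ for $\chi$ over $R$.
\end{Prop}
\begin{proof}
Let $\tilde C_*$ denote the augmented chain complex, which has $R$ in degree $-1$ even for the empty space. Put
\[
M^i_k=\bigoplus_{A\in\binom{X}{k}}\tilde C_*(E^i_A).
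\]
This is a complex of $RH_\chi$-modules with $R[\binom{X}{k}]$ in degree $-1$. In degree $j\ge0$ it has an $R$-basis consisting of the pairs $(t,A)$ with $A\in\binom{U_t}{k}$, so it is finitely generated and free over $RH_\chi$. Its direct limit is exact, since $\bigcup_iE^i_A=EH$ for each $A$. By Lemma \ref{lemma:brown} it suffices to show, for $0\le k\le n$, that
\begin{equation}\label{eq:claim}
H_j(M^i_k)\text{ is essentially trivial for }j<n-k .
\end{equation}

We use induction on $k$. Since $S_0\backslash K^i=E^i$, the case $k=0$ is contained in Lemma \ref{lemma:quotient}. For $|A|=k\ge1$ there is a Mayer--Vietoris sequence of chain complexes
\[
0\to\tilde C_*(E^i_A)\to\bigoplus_{A'\in\binom{A}{k-1}}\tilde C_*(E^i_{A'})\to\cdots\to\tilde C_*(E^i_\emptyset)\to C_*\Big(E^i,\bigcup_{x\in A}E^i_{\{x\}}\Big)\to0 .
\]
It is exact. Indeed, the part belonging to a simplex $t$ is the augmented chain complex of the simplex with vertex set $A\cap U_t$ if this set is non-empty, and is the identity map of $R$ otherwise. In degree $-1$ we get the augmented chain complex of the simplex with vertex set $A$. Summing over $A$ gives an exact sequence
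\[
0\to M^i_k\to J^i_{k-1}\to\cdots\to J^i_0\to W^i_k\to0,
\]
natural in $i$, in which $J^i_l$ is a direct sum of copies of the summands of $M^i_l$. The transition maps respect these summands, so by induction $H_q(J^i_l)$ is essentially trivial for $q<n-l$.

Splitting the sequence into short exact sequences, we see that $H_j(M^i_k)$ has a finite filtration, natural in $i$, whose factors are subquotients of
\[
H_j(J^i_{k-1}),\quad H_{j+1}(J^i_{k-2}),\quad\dots,\quad H_{j+k-1}(J^i_0),\quad H_{j+k}(W^i_k).
\]
For $j<n-k$ all of these are essentially trivial, the last by Lemma \ref{lemma:W}. This proves \eqref{eq:claim}.
\end{proof}

\subsection{The groups \texorpdfstring{$QH$ and $\tilde{Q}H$}{QH and tQH}}

\begin{Theorem}\label{theorem:pairs}
Let $H\le V$, let $\chi:H\to\RR$ be a homomorphism, let $c\ge0$, and let $n\in\NN\cup\{\infty\}$.
\begin{enumerate}
\item $(Q_cH,\chi)$ is of type $\FP_n$ over $R$ if and only if $Z$ satisfies $\cond{n}$ for $\chi$ over $R$.
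\item $(Q_cH,\chi)$ is of type $\F_n$ if and only if $(H,\chi)$ is of type $\F_n$ and $Z$ satisfies $\cond{n}$ for $\chi$ over $\ZZ$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Corollary \ref{cor:independent} we may choose $c$ separately for each implication. For necessity take $c=1$. Then $Q_cH=\Sym(Z)\rtimes H$, and we apply Proposition \ref{prop:necessary}, together with parts (2) and (3) of Proposition \ref{prop:known} in the homotopical case. For sufficiency take $c=n+1$. By \eqref{eq:split}, $Q_cH=\Sym(Z\sqcup P)\rtimes H$ with $|P|=n$, and we apply Proposition \ref{prop:sufficient}.
\end{proof}

Taking $\chi=0$ and using Lemma \ref{lemma:permutation}, we obtain our main result.

\begin{Theorem}\label{theorem:main}
Let $H\le V$ and $n\in\NN\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item $QH$ is of type $\FP_n$ over $R$.
\item $\tilde{Q}H$ is of type $\FP_n$ over $R$.
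\item For every integer $0\le k\le n$, the group $H$ has finitely many orbits of $k$-element subsets $A\subset Z$, and each $H_A$ is of type $\FP_{n-k}$ over $R$.
\end{enumerate}
Each of $QH$ and $\tilde{Q}H$ is of type $\F_n$ if and only if $H$ is of type $\F_n$ and \textup{(3)} holds with $R=\ZZ$.
\end{Theorem}

For $H=F$, $T$, or $V$, condition (3) with $n=\infty$ is verified in \cite[\S\S 3--4]{NS}, so we recover the fact that the five groups of \cite{NS,AAF} are of type $\F_\infty$. Other subgroups behave differently.

\begin{Example}
Every finiteness length occurs. For $m\ge1$, identify $F^m$ with the stabiliser in $F$ of $m-1$ dyadic points of $(0,1)$. Let $H$ consist of the elements of $F^m$ whose slopes at the left ends of the $m$ intervals have product $1$. This group is of type $\F_{m-1}$ but not of type $\FP_m$, by the calculation of the invariants of $F^m$ in \cite{BGK}. It contains $[F,F]^m$, so it has finitely many orbits on each $\binom{Z}{k}$. Fixing a further point cuts an interval in two and puts no condition on the right-hand piece, so each $H_A$ is isomorphic to $H\times F^a$ for some $a\ge0$. Hence $QH$ is of type $\F_{m-1}$ but not of type $\FP_m$.
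\end{Example}

\begin{Example}
The group $T$ contains a copy $H$ of $\PSL_2(\ZZ)$ which acts on $Z$ as it does on the rational projective line \cite[\S 7]{CFP}. This action is transitive. It has infinitely many orbits of pairs, since $|ps-qr|$ is an invariant of a pair of reduced fractions $p/q$ and $r/s$. So $QH$ is finitely generated but is not of type $\FP_2$ over any $R$, although $H$ is of type $\F_\infty$.
\end{Example}

\begin{Question}
Is there a subgroup $H\le V$ of type $\F_\infty$ such that $QH$ is finitely presented but not of type $\F_\infty$?
\end{Question}

\section{Bieri--Neumann--Strebel--Renz invariants}\label{section:sigma}

In this section we spell out Theorem \ref{theorem:pairs} for non-zero characters. The kernel of $\pi$ is a torsion group, so $\chi\mapsto\pi^*\chi$ identifies the characters of $H$ with those of $QH$ and with those of $\tilde{Q}H$. As usual, $\Sigma^0$ of a group consists of the classes of all its non-zero characters.

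\begin{Theorem}\label{theorem:sigma}
Let $H\le V$, let $\chi$ be a non-zero character of $H$, let $n\in\NN\cup\{\infty\}$, and let $G$ be $QH$ or $\tilde{Q}H$.
\begin{enumerate}
\item If $G$ is of type $\FP_n$ over $R$, then $[\pi^*\chi]\in\Sigma^n(G,R)$ if and only if, for every finite $A\subset Z$ with $|A|\le n$, the restriction $\chi|_{H_A}$ is non-zero and its class lies in $\Sigma^{n-|A|}(H_A,R)$.
\item If $G$ is of type $\F_n$, then $[\pi^*\chi]\in\Sigma^n(G)$ if and only if $[\chi]\in\Sigma^n(H)$ and the condition in \textup{(1)} holds with $R=\ZZ$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem \ref{theorem:main}, for $k\le n$ there are finitely many orbits on $\binom{Z}{k}$, and their stabilisers are of type $\FP_{n-k}$ over the relevant ring. By Lemma \ref{lemma:permutation}, the condition in (1) therefore says that $Z$ satisfies $\cond{n}$ for $\chi$ over that ring. Both parts now follow from Theorem \ref{theorem:pairs} and Proposition \ref{prop:known}(1).
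\end{proof}

\section{Relationships with lampshufflers and wreath products}\label{section:others}

\subsection{Lampshufflers}

The groups $\Sym(X)\rtimes H$ are also known as permutational lampshufflers, after Genevois and Tessera \cite{GT}. For them, Section \ref{section:finiteness} gives the following.

\begin{Theorem}\label{theorem:general}
Let $(H,\chi)$ be a pair, let $X$ be an infinite $H$-set, let $G=\Sym(X)\rtimes H$, and let $n\in\NN$. All conditions $\cond{m}$ are taken for $\chi$ over $R$.
\begin{enumerate}
\item If $(G,\chi)$ is of type $\FP_n$ over $R$, then $X$ satisfies $\cond{n}$.
\item If $X$ satisfies $\cond{n}$ and has at least $n$ points fixed by $H$, then $(G,\chi)$ is of type $\FP_n$ over $R$.
\item If $X$ satisfies $\cond{m}$ for $m=\lfloor(3n+1)/2\rfloor$, then $(G,\chi)$ is of type $\FP_n$ over $R$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, if $R=\ZZ$ and $(H,\chi)$ is of type $\F_n$, then $(G,\chi)$ is of type $\F_n$.
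\end{Theorem}
\begin{proof}
Part (1) is Proposition \ref{prop:necessary}. For (2), write $X=X'\sqcup P$, where $P$ consists of $n$ fixed points. Then $X'$ satisfies $\cond{n}$, and Proposition \ref{prop:sufficient} applies with $c=n$. For (3), note that $\nu_0(k)=\lfloor(2k+1)/3\rfloor$. So $\nu_0(k)\le n$ exactly when $k\le m$, and $\nu_0(m)=n$. As $k-\nu_0(k)$ is non-decreasing, we have $m-k\ge n-\nu_0(k)$ for $k\le m$. Thus Proposition \ref{prop:sufficient} applies with $c=0$.
\end{proof}

Letting $n$ tend to infinity in (1) and (3), with $\chi=0$, and recalling that $H$ is a retract of $G$, we get a criterion with no hypothesis on the action.

\begin{Cor}\label{cor:Finfty}
Let a group $H$ act on an infinite set $X$. Then $\Sym(X)\rtimes H$ is of type $\F_\infty$ if and only if $H$ is of type $\F_\infty$, there are finitely many orbits of $k$-element subsets for every $k$, and the stabiliser of every finite subset is of type $\FP_\infty$.
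\end{Cor}

For subgroups of $V$ we removed the fixed points from Theorem \ref{theorem:general}(2) by means of Theorem \ref{theorem:qi}. That theorem uses the tree, and we have no substitute for it in general.

\begin{Question}\label{question:general}
Let $2\le n<\infty$, and let $X$ be an $H$-set satisfying $\cond{n}$ for $\chi=0$ over $\ZZ$. Must $\Sym(X)\rtimes H$ be of type $\FP_n$?
\end{Question}

\subsection{Wreath products}

Let $L\wr_XH=L^{(X)}\rtimes H$, where $L^{(X)}$ is the group of finitely supported functions $X\to L$. If $L$ is of type $\FP_n$ and $X$ satisfies $\cond{n}$ for $\chi=0$ over $\ZZ$, then $L\wr_XH$ is of type $\FP_n$ \cite{BCK}. The converse is proved in \cite{BCK} when $L$ has infinite abelianisation, and in \cite[Appendix]{FKLZ} when $L$ is infinite. The method of Section \ref{subsection:necessary} covers the remaining case.

\begin{Prop}\label{prop:wreath}
Let $L$ be a non-trivial finite group, $(H,\chi)$ a pair, and $X$ an infinite $H$-set. If $(L\wr_XH,\chi)$ is of type $\FP_n$ over $R$, then $X$ satisfies $\cond{n}$ for $\chi$ over $R$.
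\end{Prop}
\begin{proof}
Define $K^i$ as before, with $L^{(X)}$ and $L^{U}$ in place of $S$ and $\Sym(U)$. Lemma \ref{lemma:K} holds with the same proof. The projection $K^i\to E^i$ has the section given by the trivial cosets, so \eqref{eq:claim} holds for $k=0$.

The chain complex of $K^i$ is $C^i(\Phi)$, where $\Phi(U)=R[L^{(X\setminus U)}]$. Fix $1\ne a\in L$, and let $a_x$ be the function with value $a$ at $x$ and $1$ elsewhere. For $k\ge1$, the natural map
\[
\Psi_k(U)\longrightarrow\Phi(U),\qquad A\longmapsto\prod_{x\in A}(a_x-1),
\]
has image in the augmentation ideal. It has a natural left inverse, which sends a function to the sum of the $k$-element subsets of $X\setminus U$ on which it is constantly $a$. So the conclusion of Lemma \ref{lemma:W} holds. The proof of Proposition \ref{prop:necessary} uses nothing else.
\end{proof}

\end{document}
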